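# Exact Decoherence-Free Projected Subspaces at the Cost of One Spare Qubit

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how much the dynamics of an open quantum system must be changed for its projected subspace of slow modes to become exactly decoherence-free (DF). The interaction with the environment is arbitrary, and the slow modes may carry arbitrary phase shifts. Let $\eta$ measure their irreversibility over one clock period. Three regimes are solved, with matching upper and lower bounds.

With $r\ge3$ slow modes and no spare levels, the worst-case change is of order $\min\{1,(r\eta)^{1/3}\}$. If the Hilbert space is enlarged by a fraction $\kappa<1$, it is of order $\min\{1,\sqrt\eta+[(1-\kappa)\eta/\kappa]^{1/3}\}$, uniformly in all dimensions. With one spare qubit it is of order $\sqrt\eta$, and no larger ancilla improves this order. Exact logical gates are constructed in the resulting subspace.

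## I. Introduction

A quantum computer coupled to an environment can keep its coherence if information is stored in a DF subspace or noiseless subsystem [1]. Such structures usually come from a symmetry of the coupling. Qiao, Ruda and Zhen [2] proposed that subdynamics supplies a DF projected subspace for any coupling, without the Born-Markov approximation. They removed the remaining phase errors by assuming homogeneous energy shifts (see also [3]).

Their construction rests on a similarity transformation that need not be a physical operation, and its eigenvalues may be complex. It therefore does not give states that can be prepared, stored and read. No unconditional statement of that kind is possible, because a strictly contractive channel has no noiseless subsystem [4]. The physical form of their claim is quantitative: how far is a system with slow modes from one in which those modes are exactly DF?

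Exactly preserved information is described by a matrix algebra [5], and Macieszczak *et al.* argued that slow modes approximately have this structure [6]. Kitaev [7] proved that an almost idempotent channel factors through an approximate encoder and decoder, with dimension-independent errors. He asked whether it is also close to an exactly idempotent channel, with error $O(\sqrt\eta)$ or any other dimension-independent bound. Li, Lin and Ragone [8, Appendix C] gave a counterexample with a commutative logical algebra. Only part of their work was available to us, and we claim no priority for the negative answer or for statements at fixed $r$ without spare levels.

Here we show that the bound Kitaev asked for becomes true after adding a single qubit, and that no smaller relative enlargement suffices. We find the full tradeoff between spare space and accuracy. Without spare space, we find the sharp joint dependence on $r$ and $\eta$ for every logical algebra of dimension at least three, including a register of qubits.

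Section II gives the formulation and the theorem. Section III treats the phase shifts. Sections IV and V construct the DF subspaces, and Section VI proves that the constructions are optimal. Logical operations are given in Section VII.

## II. Reduced Dynamics and the Projected Subspace

Let the system have a Hilbert space $\mathcal H$ of finite dimension $n$. Its exact evolution over one clock period is the channel

$$T(\rho)=\mathrm{Tr}_{\rm res}\big[U_{\rm tot}(\rho\otimes\rho_{\rm res})U_{\rm tot}^\dagger\big].$$

No weak-coupling or Markov approximation is made within a period. Powers of $T$ describe a reservoir that is renewed between periods, and any finite memory can be included in $\mathcal H$. Norms of maps on states are diamond norms. Norms of their adjoints, marked by $*$, are completely bounded norms.

The *slow modes* are the eigenvalues of $T$ with $|z|>1/2$. Their number, with algebraic multiplicity, is $r$. Their spectral subspace is the *projected subspace*. We say that $T$ has *defect at most* $\eta$ if some channel $R$ satisfies

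$$\|RT^2-T\|\le\eta,\qquad \|T^2R-T\|\le\eta. \tag{1}$$

Thus a period can almost be undone once the transients have decayed. The case $R=\mathrm{id}$ is almost idempotence, and a general $R$ allows the slow modes to rotate.

A *logical algebra* is $\mathcal B=\bigoplus_jM_{d_j}$, acting on $\mathcal H_0=\bigoplus_j\mathbb C^{d_j}$. An *$\varepsilon$-code* consists of an encoding channel $E$ from states of $\mathcal B$ to physical states and a decoding channel $D$, with $\|DE-\mathrm{id}\|\le\varepsilon$. A channel is *ideal* if

$$T'=E'\alpha D',\qquad D'E'=\mathrm{id},$$

where $\alpha$ is an automorphism of $\mathcal B$. Then $T'^NE'=E'\alpha^N$ for every $N$, so the whole projected subspace is exactly DF. If $T$ is within $\delta$ of an ideal channel on $\mathcal H$, then $R=E'\alpha^{-1}D'$ satisfies (1) with $\eta=3\delta$. A small defect is therefore necessary for such closeness.

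Now add $k$ spare levels. Let $\iota$ include the states of $\mathcal H$ in a space $\widehat{\mathcal H}\supset\mathcal H$ of dimension $n+k$. Define

$$\delta_k(T)=\inf\|T'\iota-\iota T\|,$$

where $T'$ runs over ideal channels on $\widehat{\mathcal H}$ with at most $r$ slow modes. One spare qubit corresponds to $k=n$, with $\iota(\rho)=\rho\otimes|0\rangle\langle0|$.

**Theorem.** *There are universal constants $c_0,C>0$ such that the following holds for $0<\eta\le c_0$.*

*(a) Every channel with defect at most $\eta$ satisfies*

$$\delta_0(T)\le C(r\eta)^{1/3},\qquad \delta_k(T)\le C\Big[\sqrt\eta+\Big(\frac{n-k}{k}\,\eta\Big)^{1/3}\Big]\quad(1\le k\le n).$$

*Whenever the bound is less than $1$, the ideal channel can be chosen with exactly $r$ slow modes. In particular, $\delta_n(T)\le C\sqrt\eta$.*

*(b) Every logical algebra of dimension $r\ge3$ has an $\eta$-code for which $T=ED$ satisfies*

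$$\delta_0(T)\ge c_0\min\{1,(r\eta)^{1/3}\}.$$

*(c) For every $0<\kappa\le1$ there is a channel with $\|T^2-T\|\le\eta$ and*

$$\delta_{\lceil\kappa n\rceil}(T)\ge c_0\min\Big\{1,\sqrt\eta+\Big(\frac{1-\kappa}{\kappa}\,\eta\Big)^{1/3}\Big\}.$$

*There is also one with $\delta_k(T)\ge c_0\sqrt\eta$ for all $k$.*

Besides Stinespring's theorem and the Schwarz inequalities for completely positive maps, we use two known results.

* **Factorization** [7, Sec. 1.2]. If a finite-dimensional channel satisfies $\|T_0^2-T_0\|\le\eta$ with $\eta$ sufficiently small, there is an $O(\eta)$-code with $\|ED-T_0\|=O(\eta)$.
* **Structure** [5,7]. The range of an idempotent channel consists of all operators $\bigoplus_j\rho_j\otimes\sigma_j$ on some subspace $\bigoplus_j\mathbb C^{d_j}\otimes F_j$, where the $\sigma_j$ are fixed states.

Every implied constant in this paper, including those just quoted, is independent of all dimensions.

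## III. Phase Shifts in the Projected Subspace

We first recall the direct rotation between subspaces [9].

**Lemma 1.** *Let $Q$ be a projector, and let $P_{\mathcal G}$ project onto a subspace $\mathcal G$. If $\|QP_{\mathcal G}\|\le t<1$, there is a unitary $U$ with $U\mathcal G\subset\ker Q$ and $\|U-1\|\le\sqrt2\,t$.*

*Proof.* Choose an orthonormal basis $v_i$ of $\mathcal G$ with $\langle v_i,Qv_l\rangle=\delta_{il}\sin^2\phi_i$. The spaces spanned by $Qv_i$ and $(1-Q)v_i$ are mutually orthogonal. In each, rotate $v_i$ into $\ker Q$, and use $2\sin(\phi_i/2)\le\sqrt2\sin\phi_i$. ∎

Assume (1), and write $\approx$ for equality up to $O(\eta)$. We have $RT\approx RT^2R\approx TR$. Hence $T_0=RT$ satisfies

$$T_0T\approx T\approx TT_0,\qquad T_0^2\approx T_0.$$

Factorization gives an $\varepsilon$-code with $ED\approx T_0$, where $\varepsilon$ is a universal multiple of $\eta$. Put $G=DTE$ and $G'=DRE$. Then

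$$T\approx EGD,\qquad G'G\approx DRTE\approx\mathrm{id},\qquad GG'\approx DTRE\approx\mathrm{id}.$$

We replace $G$ by an automorphism, using an averaging argument of the kind found in [10]. Let $\gamma=O(\eta)$ bound the last two errors. For a unitary $g\in\mathcal B$, set $N_g=1-G^*(g)^\dagger G^*(g)$. The Schwarz inequality gives $0\le G'^*(N_g)\le2\gamma$, and applying $G^*$ gives $\|N_g\|\le3\gamma$.

Write the $j$th block of $G^*$ as $V_j^\dagger\pi_j(\cdot)V_j$ in Stinespring form, and put $P_j=V_jV_j^\dagger$. Then $\|(1-P_j)\pi_j(g)P_j\|^2\le3\gamma$ for all $g$, so $\|[P_j,\pi_j(g)]\|\le\sqrt{3\gamma}$. Average $\pi_j(g)P_j\pi_j(g)^\dagger$ over the Haar measure and take the spectral projector above $1/2$. This projector commutes with $\pi_j$ and lies within $2\sqrt{3\gamma}$ of $P_j$.

Lemma 1 rotates the range of $P_j$ onto its range by a unitary $U_j=1+O(\sqrt\eta)$. The maps $V_j^\dagger U_j^\dagger\pi_j(\cdot)U_jV_j$ together form a unital $*$-homomorphism $\mathcal B\to\mathcal B$ within $O(\sqrt\eta)$ of $G^*$. It is injective because $G^*$ is bounded below by $1-\gamma$, so it is an automorphism. Calling its adjoint $\alpha$, we obtain

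$$\|T-E\alpha D\|=O(\sqrt\eta). \tag{2}$$

The nonzero eigenvalues of $E\alpha D$ are those of $\alpha DE$. There are $\dim\mathcal B$ of them, each of modulus at least $1-\varepsilon$. On $|z|=1/2$ the resolvent

$$(z-E\alpha D)^{-1}=z^{-1}\big[1+E(z-\alpha DE)^{-1}\alpha D\big]$$

has norm at most $10$ when $\varepsilon\le1/4$. The perturbation (2) therefore moves no eigenvalue across this circle, and $r=\dim\mathcal B$.

All the phase shifts are now contained in $\alpha$. For any exact code $(E',D')$ of $\mathcal B$ on $n+k$ levels, the channel $E'\alpha D'$ shows that

$$\delta_k(T)\le\|E'-\iota E\|+\|D'\iota-D\|+O(\sqrt\eta). \tag{3}$$

## IV. DF Subsystem in a Dilated Space

From now on $\varepsilon\le1/256$. Stinespring's theorem for $D^*$ embeds $\mathcal H$ in

$$\mathcal K=\bigoplus_j\mathbb C^{d_j}\otimes F_j,$$

with $\mathcal B$ acting on the first factors. The decoder $D$ is the restriction of the channel $\widetilde D$ that measures $j$ and traces out $F_j$. Let $Q$ project onto $\mathcal K\ominus\mathcal H$, let $Q_{jj}$ be its $j$th diagonal block, and define

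$$A_j=d_j^{-1}\,\mathrm{Tr}_{\mathbb C^{d_j}}Q_{jj},\qquad E_\sigma(\rho)=\bigoplus_j\rho_j\otimes\sigma_j.$$

For any states $\sigma_j$ on $F_j$ we have $\widetilde DE_\sigma=\mathrm{id}$. These states can be chosen so that

$$\|E-E_\sigma\|\le4\sqrt\varepsilon,\qquad \mathrm{Tr}(\sigma_jA_j)\le4\varepsilon. \tag{4}$$

This is a form of the information-disturbance relation [11]. To derive it, write $E^*(X)=V^\dagger(X\otimes1)V$ with an isometry $V:\mathcal H_0\to\mathcal H\otimes\mathcal R\subset\mathcal K\otimes\mathcal R$. For unitary $g\in\mathcal B$ we have $\|V^\dagger gV-g\|\le\varepsilon$, and hence $\|gV-Vg\|^2\le2\varepsilon$. The average $\bar V=\int g^\dagger Vg\,dg$ therefore satisfies

$$\|\bar V-V\|\le\sqrt{2\varepsilon},\qquad\|V^\dagger\bar V-1\|\le\varepsilon.$$

It intertwines the actions of $\mathcal B$, so on $\mathbb C^{d_j}$ it has the form $v\mapsto v\otimes\chi_j$, with $1-\varepsilon\le\|\chi_j\|\le1$. Normalizing the $\chi_j$ gives an isometry $V_0$ with $\|V_0-V\|\le2\sqrt\varepsilon$. Since $QV=0$, we also have $\|QV_0\|^2\le4\varepsilon$. The marginals of the normalized $\chi_j$ on $F_j$ satisfy (4).

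The space $\mathcal K$ may be far larger than $\mathcal H$. To fit the code into few levels, we discard part of each $\sigma_j$. The next lemma does so at a cost linear in the discarded weight, whereas projecting onto a spectral subspace of $A_j$ can cost its square root.

**Lemma 2.** *Let $\sigma,A\ge0$ and $\theta>0$. There is a decomposition $\sigma=\sigma^-+\sigma^+$ into positive operators, with ranks adding to that of $\sigma$, such that*

$$\langle v,Av\rangle\le\theta\|v\|^2\quad(v\in\operatorname{supp}\sigma^-),\qquad \mathrm{Tr}\,\sigma^+\le\mathrm{Tr}(\sigma A)/\theta.$$

*Proof.* On $\operatorname{supp}\sigma$, let $\Pi^-$ and $\Pi^+$ be the nonpositive and positive spectral projectors of $\sigma^{1/2}(A-\theta)\sigma^{1/2}$. Put $\sigma^\pm=\sigma^{1/2}\Pi^\pm\sigma^{1/2}$, so that the ranks add. Vectors in $\operatorname{supp}\sigma^-$ have the form $\sigma^{1/2}\Pi^-v'$, which gives the first inequality. Also $\mathrm{Tr}[\sigma^+(A-\theta)]\ge0$, so $\theta\,\mathrm{Tr}\,\sigma^+\le\mathrm{Tr}(\sigma^+A)\le\mathrm{Tr}(\sigma A)$. ∎

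**Lemma 3.** *Let $0\le\tau_j\le\sigma_j$ be nonzero, with $\mathrm{Tr}(\sigma_j-\tau_j)\le\ell$. Put $\mathcal S=\bigoplus_j\mathbb C^{d_j}\otimes\operatorname{supp}\tau_j$. Suppose a subspace $\mathcal G\subset\mathcal S$ satisfies*

$$\|QP_{\mathcal G}\|\le t<1,\qquad\dim\mathcal S-\dim\mathcal G\le k.$$

*Then there is an exact code on $n+k$ levels with*

$$\|E'-\iota E\|+\|D'\iota-D\|\le4\sqrt\varepsilon+2\ell+4\sqrt2\,t. \tag{5}$$

*Proof.* Take $U$ from Lemma 1. Since $U\mathcal G\subset\mathcal H$, the space $\widehat{\mathcal H}=\mathcal H+U\mathcal S$ has dimension at most $n+k$. With $\hat\tau_j=\tau_j/\mathrm{Tr}\,\tau_j$, define

$$E'(\rho)=UE_{\hat\tau}(\rho)U^\dagger,\qquad D'(X)=\widetilde D(U^\dagger XU). \tag{6}$$

This is an exact code on $\widehat{\mathcal H}$. We have $\|\hat\tau_j-\sigma_j\|_1\le2\ell$, and each conjugation by $U$ costs at most $2\sqrt2\,t$. Together with (4), this gives (5). Any unused spare levels are decoded to a fixed state. ∎

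## V. DF Subspaces for a General Interaction

We apply Lemma 3 in three regimes. In the first two, a parameter $x$ is assumed to be at most $1/8$. Otherwise the bound in (a) exceeds $2$ for large $C$, and a constant channel satisfies it.

### A. No spare levels

Put $x=(r\varepsilon)^{1/3}$ and $\theta=x^2/r$. Apply Lemma 2 to $\sigma_j$ and $A_j$, and take $\tau_j=\sigma_j^-$. By (4), we may take $\ell=4x$.

The operator $1\otimes A_j$ is the average of the $d_j^2$ conjugates of $Q_{jj}$ by Weyl operators. One of these conjugates is $Q_{jj}$ itself, so $Q_{jj}\le d_j^2(1\otimes A_j)$. This is a finite-dimensional Pimsner-Popa inequality [12]. For $v=\sum_jv_j\in\mathcal S$ it yields

$$\|Qv\|\le\sum_j\|Qv_j\|\le\sqrt\theta\sum_jd_j\|v_j\|\le\sqrt{r\theta}\,\|v\|=x\|v\|.$$

Take $\mathcal G=\mathcal S$ and $t=x$. Equations (3) and (5) give $\delta_0(T)=O((r\eta)^{1/3})$.

### B. A fraction of spare levels

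Let $1\le k<7n/8$. Put $x=(n\varepsilon/k)^{1/3}$ and $\theta=x^2k/n$. Again take $\tau_j=\sigma_j^-$ and $\ell=4x$. Lemma 2 and the bound $\mathrm{Tr}[(1-Q)P_{\mathcal S}]\le n$ give

$$\mathrm{Tr}(QP_{\mathcal S})\le\theta\dim\mathcal S,\qquad(1-\theta)\dim\mathcal S\le n. \tag{7}$$

Thus $\mathrm{Tr}(QP_{\mathcal S})\le2x^2k$, and the compression of $Q$ to $\mathcal S$ has at most $k$ eigenvalues above $2x^2$. Let $\mathcal G$ be spanned by its other eigenvectors, so that $t=\sqrt2\,x$. Since $n<8(n-k)$, the bound in (a) follows.

### C. Up to one spare qubit

Let $\xi=(n-k)/n\le1/8$. Here we split twice.

First use Lemma 2 with $\theta=\sqrt\varepsilon$ and discard $\sigma_j^+$, whose weight is at most $4\sqrt\varepsilon\le1/4$. As in (7), the ranks $n_j$ of $\sigma_j^-$ satisfy $(1-\theta)\sum_jd_jn_j\le n$.

Next split $\sigma_j^-$ at the threshold

$$\theta'=16\varepsilon+(\xi\varepsilon)^{2/3}.$$

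Call the lower and upper parts $\sigma_j'$ and $\sigma_j''$, with ranks $n_j'+n_j''=n_j$. We have $\mathrm{Tr}\,\sigma_j''\le4\varepsilon/\theta'\le1/4$, so $n_j'\ge1$.

Put $\zeta=\xi+\theta\le1/4$. Delete the $\lfloor2\zeta n_j''\rfloor$ smallest nonzero eigenvalues of $\sigma_j''$, and let $\tau_j$ be the remainder plus $\sigma_j'$. The total discarded weight is at most

$$\ell=4\sqrt\varepsilon+8\zeta\varepsilon/\theta'\le5\sqrt\varepsilon+8(\xi\varepsilon)^{1/3}.$$

On $\bigoplus_j\mathbb C^{d_j}\otimes\operatorname{supp}\sigma_j'\subset\mathcal S$, the compression of $Q$ has mean eigenvalue at most $\theta'$. At least three quarters of its eigenvalues are therefore at most $4\theta'$. Let their eigenvectors span $\mathcal G$, so that $t=2\sqrt{\theta'}<1$.

Using $\lfloor2a\rfloor\ge a-\tfrac12$ for $a\ge0$, and then $n_j'\ge1$, we find

$$\dim\mathcal S-\dim\mathcal G\le\sum_jd_j\Big[\frac{n_j'}4+(1-\zeta)n_j''+\frac12\Big]\le(1-\zeta)\sum_jd_jn_j\le(1-\xi)n=k.$$

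Equations (3) and (5) give $\delta_k(T)=O(\sqrt\eta+(\xi\eta)^{1/3})$. This completes the proof of (a).

## VI. Decoherent Subspaces and Optimality

### A. A noiseless subsystem with deleted levels

The examples come from removing some levels from an exact code. Fix a logical algebra $\mathcal B$ and the following data:

* a projector $f\in\mathcal B$, whose blocks $f_j$ have ranks $\nu_j$, with $m=\sum_j\nu_j^2\ge1$;
* a row $y=(y_1,\dots,y_w)$ over $\mathcal B$, with $\|y\|\le1$ and $fy=0$;
* a representation space $\mathcal K_c$ of $\mathcal B$, with orthonormal families $c_1,\dots,c_L\in\mathcal K_c$ and $u_1,\dots,u_L\in\mathcal K_c^{\,w}$.

We require that $yu_a=c_a$, and that each component of each $u_a$ be orthogonal to all of $c_1,\dots,c_L$.

Let $\mathcal K_b=\bigoplus_j\mathbb C^{d_j}\otimes\mathbb C^{\nu_j}$, and let $\Omega_j$ be a maximally entangled unit vector in $\operatorname{ran}f_j\otimes\mathbb C^{\nu_j}$. For $0<s\le2^{-9}$ and $\bar s=\sqrt{1-s^2}$, define

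$$\mathcal K=\mathcal H_0\oplus(\mathcal K_b\otimes\mathbb C^L)\oplus\mathcal K_c,\qquad b_a=\sum_j\frac{\nu_j}{\sqrt m}\,\Omega_j\otimes|a\rangle,$$

$$q_a=sb_a+\bar sc_a,\qquad h_a=\bar sb_a-sc_a.$$

The physical space is $\mathcal H=\ker Q$, where $Q=\sum_a|q_a\rangle\langle q_a|$. It contains $\mathcal H_0$, the vectors $h_a$ and the components of the $u_a$.

Let $\sigma_j$ put weight $1-p$ on the multiplicity vector belonging to $\mathcal H_0$, and weight $p$ uniformly on $\mathbb C^{\nu_j}\otimes\mathbb C^L$. If $\nu_j=0$, put all the weight on the former. A partial trace gives $E_\sigma^*(Q)=(ps^2/m)f$. With any fixed state $\omega$ on $\mathcal H$, set

$$E(\rho)=(1-Q)E_\sigma(\rho)(1-Q)+\mathrm{Tr}[QE_\sigma(\rho)]\,\omega,\qquad D=\widetilde D|_{\mathcal H},\qquad T=ED.$$

For $x\in\mathcal B$,

$$E^*D^*(x)-x=-xE_\sigma^*(Q)-E_\sigma^*(Q)x+E_\sigma^*(QxQ)+\mathrm{Tr}(\omega x)E_\sigma^*(Q).$$

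Each term has completely bounded norm at most $ps^2/m$. Thus $(E,D)$ is an $\varepsilon$-code with

$$\varepsilon=4ps^2/m\le s/128.$$

Consequently $\|T^2-T\|\le\varepsilon$, and $T$ has $r=\dim\mathcal B$ slow modes.

**Proposition.** *If $k<L$ and $p=sL/[64(L-k)]\le1$, then*

$$\varepsilon=\frac{s^3L}{16\,m(L-k)},\qquad\delta_k(T)\ge\frac s{512}. \tag{8}$$

*Proof.* Consider first an idempotent channel $P$ of rank at most $r$ on $n+k$ levels. Suppose that $\delta=\|P\iota-\iota T\|<s/64$, and put $\delta'=\delta+2\varepsilon<s/32$.

*Step 1: conserved observables.* Let $\Phi=P^*$, and let $W$ project $\widehat{\mathcal H}$ onto $\mathcal H$. Define the completely positive contractions

$$J(x)=\Phi(D^*(x)\oplus0),\qquad\Psi(Z)=E^*(WZW).$$

They satisfy

$$\|W\Phi(\cdot)W-D^*\Psi\|\le\delta,\qquad\|WJ(\cdot)W-D^*\|\le\delta',\qquad\|\Psi J-\mathrm{id}\|\le\delta'. \tag{9}$$

Since $\mathcal H_0\subset\mathcal H$, the map $D^*$ is a complete isometry. Hence $J$ is injective, and by dimension it maps onto $\operatorname{ran}\Phi$. (A similar count appears in [8].) Every matrix $Z$ over $\operatorname{ran}\Phi$ therefore obeys

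$$\|Z\|\le\|WZW\|/(1-\delta'). \tag{10}$$

For $k=0$ this holds without the rank assumption.

*Step 2: a product that nearly vanishes.* Let $g$ be a unitary of the algebra $f\mathcal Bf$. Put $X=J(g)$ and $Y=J(y)$, the latter taken entrywise. By the Schwarz inequality and (9),

$$0\le\Psi(XX^\dagger)-\Psi(X)\Psi(X)^\dagger\le\Psi J(gg^\dagger)-\Psi J(g)\,\Psi J(g)^\dagger\le3\delta'.$$

The same bound holds for $\Psi(Y^\dagger Y)-\Psi(Y)^\dagger\Psi(Y)$. The Cauchy-Schwarz inequality then gives $\|\Psi(XY)-\Psi(X)\Psi(Y)\|\le3\delta'$. Since $gy=0$, we get $\|\Psi(XY)\|\le5\delta'$. Equations (9) and (10) now imply $\|\Phi(XY)\|\le7\delta'$.

Let $M$ project onto the support of $P(1)$, and let $K_i$ be Kraus operators of $P$. As in the Choi-Effros theory [13], products of fixed observables are preserved on this support. Indeed,

$$\Phi(XY)-XY=\sum_i[X^\dagger,K_i]^\dagger[Y,K_i]$$

holds entrywise. With $X^\dagger$ in place of $Y$, the left side has zero expectation in $P(1)$, so $[X^\dagger,K_i]M=0$. It follows that

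$$\|MXY\|=\|M\Phi(XY)\|\le7\delta'. \tag{11}$$

*Step 3: vectors excluded from the support.* For $\lambda\in\mathbb C^L$ write $u_\lambda=\sum_a\lambda_au_a$, and likewise for $b,c,h$. The condition $(1-W)Yu_\lambda=0$ consists of $k$ linear equations, independent of $g$. Its solution space has dimension at least $L-k$.

For a unit solution $\lambda$, the vector $Yu_\lambda$ is within $\delta'$ of

$$D^*(y)u_\lambda=(1-Q)c_\lambda=-sh_\lambda.$$

By (11), $\|MXh_\lambda\|\le8\delta'/s\le1/4$.

Put $v=(1-Q)gb_\lambda$. Then $1-s^2\le\|v\|^2\le1$. Also $D^*(g)h_\lambda=\bar sv$, because $gc_\lambda=0$. Therefore $\mathrm{Re}\langle v,Xh_\lambda\rangle\ge1-2s^2-\delta'$, and

$$\|Xh_\lambda-v\|^2\le4s^2+2\delta'\le1/16.$$

Hence $\|Mv\|\le1/2$ and $\|(1-M)v\|^2\ge1/2$.

*Step 4: the excluded weight.* Take the input $\rho_0=\bigoplus_j(\nu_j/m)f_j$ on $\mathcal H_0$. Averaging over the unitaries of $f\mathcal Bf$ gives

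$$E_\sigma(\rho_0)\ge\frac pL\sum_{\lambda}\int g|b_\lambda\rangle\langle b_\lambda|g^\dagger\,dg,$$

where $\lambda$ runs over any orthonormal basis of $\mathbb C^L$. Choose $L-k$ of the basis vectors as in Step 3. Then $T(\rho_0)$ has weight at least $p(L-k)/(2L)$ outside the range of $M$, while $P(\rho_0)$ has none. Thus $\delta\ge p(L-k)/L=s/64$, a contradiction.

*Step 5: ideal channels.* Let $T'=E'\alpha D'$ have at most $r$ slow modes, and put $\Delta=\|T'\iota-\iota T\|$. Then $\|T'^2\iota-T'\iota\|\le3\Delta+\varepsilon$. Composing on the left with $E'\alpha^{-1}D'$ shows that $P=E'D'$ satisfies $\|P\iota-\iota T\|\le4\Delta+\varepsilon$. Hence $4\Delta+\varepsilon\ge s/64$, and $\Delta\ge s/512$. ∎

### B. No spare levels

Take $k=0$, $L=w=1$ and $\mathcal K_c=\mathcal H_0$.

If $\mathcal B$ has a block of size $d\ge2$, choose orthonormal $c,u$ in that block. Put $y=|c\rangle\langle u|$ and $f=1-|c\rangle\langle c|$. Then $m=r-2d+1\ge r/4$.

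If $\mathcal B$ is commutative, put $y=|1\rangle\langle1|-|2\rangle\langle2|$, $f=1-y^2$ and $c,u=(|1\rangle\pm|2\rangle)/\sqrt2$. Then $m=r-2\ge r/3$.

In both cases $s=\min\{2^{-9},(r\eta)^{1/3}\}$ makes $\varepsilon\le\eta$. Equation (8) proves (b).

### C. Any number of spare levels

We use Kitaev's qubit example [7]. Let $\mu=\eta/2\le1/9$, $\psi_0=\sqrt{1-\mu}\,|0\rangle+\sqrt\mu\,|1\rangle$ and $\psi_1=|1\rangle$. The channel

$$T(\rho)=\sum_{a=0,1}\langle a|\rho|a\rangle\,|\psi_a\rangle\langle\psi_a|$$

satisfies $\|T^2-T\|\le\eta$. Suppose that an ideal channel on some larger space has $\Delta=\|T'\iota-\iota T\|<\sqrt\mu/2$. Its range is that of the idempotent $E'D'$, and it preserves the trace norm on that range.

The state $T'(|a\rangle\langle a|)$ is within $\Delta/2$ of $|\psi_a\rangle\langle\psi_a|$ in operator norm. Its leading eigenvalue is at least $1-\Delta/2$, and its leading eigenvector, with a suitable phase, is within $\Delta$ of $\psi_a$. By the structure theorem this vector is $\varphi_a\otimes e_j$, where $e_j$ is the leading eigenvector of some $\sigma_j$ and $\|\sigma_j-|e_j\rangle\langle e_j|\|_1\le\Delta$.

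If the blocks for $a=0,1$ differ, then $\sqrt\mu=|\langle\psi_0,\psi_1\rangle|\le2\Delta$, which is excluded. If they agree, then $|\psi_0\rangle\langle\psi_1|$ is within $3\Delta$ in trace norm of $|\varphi_0\rangle\langle\varphi_1|\otimes\sigma_j$, which lies in the range of $T'$. This gives

$$\sqrt\mu=\|T(|\psi_0\rangle\langle\psi_1|)\|_1\ge1-4\Delta>1/3,$$

again a contradiction. Hence

$$\delta_k(T)\ge\sqrt{\eta/8}\quad\text{for every }k. \tag{12}$$

### D. Less than one spare qubit

If $1-\kappa<\sqrt\eta$, the cube-root term in (c) is $O(\sqrt\eta)$, and (12) suffices. Assume therefore that $1-\kappa\ge\sqrt\eta$.

Take $\mathcal B=\mathbb C^m\oplus M_{w+1}$, with $f$ the unit of $\mathbb C^m$. Let $\mathcal K_c=\mathbb C^{w+1}\otimes\mathbb C^N$ and $y_i=|i\rangle\langle0|$ for $1\le i\le w$. The $L=wN$ vectors $c$ are $|i\rangle|l\rangle$ with $i\ge1$. The corresponding $u$ has $|0\rangle|l\rangle$ in its $i$th component and zero elsewhere. Then

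$$n=m+w+1+(mw+1)N.$$

For $k=\lceil\kappa n\rceil$, the ratio $k/L$ tends to $\kappa(m+1/w)$ as $N\to\infty$.

If $\kappa\le1/4$, choose $m=\lfloor1/(4\kappa)\rfloor$ and $w=1$. Otherwise choose $m=1$ and $w\ge2/(1-\kappa)$. In both cases, for all large $N$,

$$m\ge\frac1{8\kappa},\qquad\frac{L-k}L\ge\frac{1-\kappa}4.$$

Set $s=\min\{2^{-9},[(1-\kappa)\eta/(2\kappa)]^{1/3}\}$. Then $s\le1-\kappa$, so $p\le1$. Equation (8) gives

$$\varepsilon\le\frac{2\kappa s^3}{1-\kappa}\le\eta,\qquad\delta_k(T)\ge\frac s{512}.$$

Taking the worse of this example and (12) proves (c), and completes the proof of the theorem.

The three regimes are collected in the following table.

| Spare levels | Worst-case change, up to universal factors |
|---|---|
| None, with $r\ge3$ slow modes | $\min\{1,(r\eta)^{1/3}\}$ |
| $\lceil\kappa n\rceil$, with $0<\kappa<1$ | $\min\{1,\sqrt\eta+[(1-\kappa)\eta/\kappa]^{1/3}\}$ |
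| $n$ (one qubit) or more | $\sqrt\eta$ |

For a register of $N$ logical qubits, $r=4^N$. Without spare levels, a small change is guaranteed only when $\eta\ll4^{-N}$. With one spare qubit, $\eta\ll1$ is enough.

## VII. Quantum Logical Operations in the DF Subspace

Suppose the logical algebra is a register $M_d$. Then $\alpha(\rho)=e^{-i\Theta}\rho\,e^{i\Theta}$ for a Hermitian matrix $\Theta$, which contains the phase shifts acquired in one period. For a logical unitary $g$, use the rotation $U$ of (6) to define

$$\hat g=U\big(g\,e^{i\Theta}\otimes1\big)U^\dagger\quad\text{on }U\mathcal S,$$

and let $\hat g$ be the identity on the orthogonal complement in $\widehat{\mathcal H}$. This is a unitary on the physical space. Since $T'E'=E'\alpha$,

$$\hat g\;T'\big(E'(\rho)\big)\;\hat g^\dagger=E'\big(g\rho g^\dagger\big).$$

Choosing $g$ to be a swap or a Controlled-Not implements that gate exactly. By induction, a circuit of any length, with one period of $T'$ before each gate, is decoded by $D'$ without error. No relation among the eigenvalues of $\Theta$ is needed, so the homogeneity assumption of [2] is removed. For a general logical algebra, the channel $E'\,\mathrm{Ad}_g\,\alpha^{-1}D'$ serves the same purpose.

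These identities concern the modified dynamics $T'$ with ideal controls. We make no claim that the modification is local or can be implemented efficiently.

## VIII. Conclusions

The proposal of a universal DF projected subspace holds in a precise physical form. Whatever the interaction, slow modes with defect $\eta$ become exactly DF after one qubit is added and the dynamics is changed by $O(\sqrt\eta)$. Encoding and decoding are quantum channels, and the constant depends on neither the size of the system nor the number of slow modes.

Both resources are optimal in the worst case. Larger ancillas do not improve the order $\sqrt\eta$, and enlarging the space by any fixed factor below two gives only $\eta^{1/3}$. With no enlargement the cost is of order $\min\{1,(r\eta)^{1/3}\}$, for classical and quantum logical algebras alike.

## References

1. P. Zanardi and M. Rasetti, Phys. Rev. Lett. **79**, 3306 (1997); D. A. Lidar, I. L. Chuang and K. B. Whaley, *ibid.* **81**, 2594 (1998); E. Knill, R. Laflamme and L. Viola, *ibid.* **84**, 2525 (2000).
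2. Bi Qiao, H. E. Ruda and X. H. Zhen, *Quantum computing using an open system and projected subspace*, arXiv:quant-ph/0110002.
3. Bi Qiao, H. E. Ruda and M. S. Zhan, *Two qubit quantum computing in a projected subspace*, arXiv:quant-ph/0110027.
4. M. Raginsky, *Dynamical aspects of information storage in quantum-mechanical systems*, arXiv:quant-ph/0207162.
5. R. Blume-Kohout, H. K. Ng, D. Poulin and L. Viola, Phys. Rev. A **82**, 062306 (2010).
6. K. Macieszczak, M. Guţă, I. Lesanovsky and J. P. Garrahan, Phys. Rev. Lett. **116**, 240404 (2016).
7. A. Kitaev, *Almost-idempotent quantum channels and approximate C\*-algebras*, arXiv:2405.02434 (version of February 2025).
8. H.-E. Li, L. Lin and M. Ragone, *Quantum Markov state models for metastable dynamics*, arXiv:2609.40214.
9. C. Davis and W. M. Kahan, SIAM J. Numer. Anal. **7**, 1 (1970).
10. E. Christensen, Acta Math. **144**, 249 (1980); D. Kazhdan, Israel J. Math. **43**, 315 (1982).
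11. D. Kretschmann, D. Schlingemann and R. F. Werner, IEEE Trans. Inf. Theory **54**, 1708 (2008); C. Bény and O. Oreshkov, Phys. Rev. Lett. **104**, 120501 (2010).
12. M. Pimsner and S. Popa, Ann. Sci. École Norm. Sup. **19**, 57 (1986).
13. M.-D. Choi and E. G. Effros, J. Funct. Anal. **24**, 156 (1977).
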